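# The Milnor–Moore theorem for pre-Lie enveloping algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a good triple of operads $(\mathcal X,\mathrm{PreLie},\mathrm{Lie})$, solving a problem of Loday and Markl. The operad $\mathcal X$ is explicit and finitely presented, and the universal enveloping pre-Lie algebra functor is an equivalence between Lie algebras and conilpotent $\mathcal X$-pre-Lie bialgebras. We then prove that, as a Lie algebra, the enveloping pre-Lie algebra of any Lie algebra $\mathfrak g$ is naturally the free product of $\mathfrak g$ and a free Lie algebra. This gives the minimal resolution of $\mathrm{PreLie}$ as a $\mathrm{Lie}$-bimodule, answering a question of Dotsenko and Flynn-Connolly. It also solves the isomorphism problem for enveloping pre-Lie algebras of finite-dimensional Lie algebras.

## 1. Introduction

We work over a field $\Bbbk$ of characteristic zero. A *pre-Lie algebra* is a vector space with a product $\triangleleft$ such that $(x\triangleleft y)\triangleleft z-x\triangleleft(y\triangleleft z)$ is symmetric in $y$ and $z$. Its commutator is a Lie bracket. The resulting functor to Lie algebras has a left adjoint $\mathfrak g\mapsto P(\mathfrak g)$, the *universal enveloping pre-Lie algebra*. We write $U$ for the associative enveloping algebra and $S$ for the symmetric algebra. A superscript $+$ denotes the augmentation ideal.

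The algebra $U(\mathfrak g)$ has a coproduct for which it is cofree, with primitive part $\mathfrak g$. By the Milnor–Moore theorem [MM], every conilpotent cocommutative bialgebra is of this form. Loday [Lo] axiomatised this situation by saying that $(\mathrm{Com},\mathrm{Ass},\mathrm{Lie})$ is a *good triple of operads*.

### 1.1. Previous results and two problems

Segal [Se] found a Poincaré–Birkhoff–Witt (PBW) basis of $P(\mathfrak g)$, and Bolgar identified the associated graded algebra (see [DF, §1]). Dotsenko and Tamaroff [DT] proved a functorial PBW theorem. Dotsenko and Flynn-Connolly [DF] made it precise: there is a natural isomorphism of vector spaces
$$P(\mathfrak g)\cong(\mathrm{RT}_{\neq1}\circ\mathrm{Com})(\mathfrak g),$$
where $\mathrm{RT}_{\ne1}$ is the species of rooted trees in which no vertex has exactly one child.

More is known for *free* pre-Lie algebras.

- Livernet [Li] characterised them by a nonassociative permutative (NAP) coproduct. Brackets of generators are not primitive for this coproduct, and it does not descend to $P(\mathfrak g)$ in general.
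- Markl [Ma] described their Lie elements as the kernel of a differential with values in trees with an auxiliary vertex.
- Foissy [Fo], Chapoton [Ch] and Bergeron–Livernet [BL] proved that they are free as Lie algebras. Dotsenko [Do] identified the generators.

Two problems are singled out in [DF]. To my knowledge both have remained open.

**Problem 1** (Loday, Markl; [Ma, Problem 7.3], [DF, §3.2.3]). Is there a good triple $(\mathcal X,\mathrm{PreLie},\mathrm{Lie})$? In other words, is there a Milnor–Moore theorem for $P(\mathfrak g)$?

**Problem 2** ([DF, §3.2.2]). Describe $\mathrm{PreLie}$ as a $\mathrm{Lie}$-bimodule, and find its minimal resolution by free bimodules.

We solve both.

### 1.2. Results

Let $\mathcal X$ be the operad generated by totally symmetric operations $m_n$ of arity $n\ge2$, with relations
$$m(\mathbf a,\mathbf b)-m(m(\mathbf a),\mathbf b)-m(\mathbf a,m(\mathbf b))+m(m(\mathbf a),m(\mathbf b))=0. \tag{R}$$
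Here $\mathbf a$ and $\mathbf b$ are lists of at least two variables each, and $m$ stands for the $m_n$ of the appropriate arity.

In an $\mathcal X$-coalgebra $C$, each $\theta\in\mathcal X(n)$ gives a cooperation $\theta^\vee:C\to C^{\otimes n}$. We identify $S^n(C)$ with the symmetric tensors by
$$N_n(c_1\cdots c_n)=\sum_{\sigma\in\Sigma_n}c_{\sigma(1)}\otimes\dots\otimes c_{\sigma(n)}.$$
Thus $m_n^\vee=N_n\delta_n$ for maps $\delta_n:C\to S^n(C)$. We put $\delta_1=\mathrm{id}$.

An element is *primitive* if it is killed by all $\delta_n$ with $n\geq2$. The coalgebra is *conilpotent* ("connected" in [Lo]) if each element is killed by all cooperations of sufficiently large arity. The cofree conilpotent coalgebra on $V$ is denoted $\mathcal X^c(V)$.

**Definition.** A *bialgebra* is a pre-Lie algebra $H$ with an $\mathcal X$-coalgebra structure such that
$$\delta_n(x\triangleleft y)=\delta_{n-1}(x)\,y+\delta_n(x)\triangleleft y\qquad(n\ge2), \tag{C}$$
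where $-\triangleleft y$ is extended to $S(H)$ as a derivation.

**Theorem A.**

1. For every Lie algebra $\mathfrak g$, the algebra $P(\mathfrak g)$ has a unique bialgebra structure in which $\mathfrak g$ is primitive. It is conilpotent, and $\operatorname{Prim}P(\mathfrak g)=\mathfrak g$.
2. There is an explicit isomorphism of coalgebras $P(\mathfrak g)\cong\mathcal X^c(\mathfrak g)$, natural in $\mathfrak g$.
3. If $H$ is a conilpotent bialgebra, then $\operatorname{Prim}H$ is a Lie subalgebra and $P(\operatorname{Prim}H)\to H$ is an isomorphism of bialgebras.

Thus $P$ is an equivalence from Lie algebras to conilpotent bialgebras, and $(\mathcal X,\mathrm{PreLie},\mathrm{Lie})$ is a good triple.

The next theorem shows that this notion of bialgebra is given by finitely many data.

**Theorem B.**

1. The operad $\mathcal X$ is generated by $m_2$ and $m_3$. It is presented by $m_2,\dots,m_6$ and the four relations (R) of arity at most $6$.
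2. For a conilpotent $\mathcal X$-coalgebra with a pre-Lie product, (C) for $n=2,3$ implies (C) for all $n$.
3. Sending $m_n$ to the sum of the $n$ labelled corollas on $n$ vertices embeds $\mathcal X$ in the operad $\mathrm{NAP}$.
4. As a symmetric sequence, $\mathcal X\cong\mathrm{RT}_{\ne1}\circ\mathrm{Com}$. Its dimensions are $1,1,4,23,181,\dots$

One consequence is an analogue of Friedrichs' criterion (Corollary 4.1). *A linear combination of rooted trees is a Lie element if and only if it is killed by the two operators "delete one edge at the root" and "delete two edges at the root".*

For Problem 2, put $\mathcal W(1)=0$. For $n\geq2$, let $\mathcal W(n)$ be the quotient of $\mathrm{PreLie}(n)$ by all elements of the forms $[\alpha,\beta]$ and $\alpha(\dots,[x_i,x_j],\dots)$. Fix an equivariant section $\mathcal W\to\mathrm{PreLie}$. It gives a natural linear map $\mathcal W(\mathfrak g)\to P(\mathfrak g)$, where $\mathcal W(\mathfrak g)$ is the Schur functor evaluated on the underlying vector space. We write $\sqcup$ for the free product.

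**Theorem C.**

1. For every Lie algebra $\mathfrak g$, the natural map
$$\Theta:\ \mathfrak g\sqcup\mathrm{Lie}(\mathcal W(\mathfrak g))\longrightarrow P(\mathfrak g)$$
is an isomorphism of Lie algebras.
2. As a $\mathrm{Lie}$-bimodule, $\mathrm{PreLie}$ is the coproduct of $\mathrm{Lie}$ and the free bimodule on $\mathcal W$. Its minimal free resolution is
$$\mathrm{Lie}\circ(\mathrm{Lie}^{\text{¡}}\oplus\mathcal W)\circ\mathrm{Lie}.$$
Here $\mathrm{Lie}^{\text{¡}}(n)$ is the sign representation in degree $n-1$ and carries the two-sided Koszul differential. The generators $\mathcal W$ are cycles of degree $0$.
3. As virtual Schur functors, $\mathcal W=\sum_{i\geq0}(-1)^i(\Lambda^i-\Lambda^i\circ\mathcal X)$. In terms of Stirling numbers of the second kind,
$$\dim\mathcal W(n)=\sum_{j=2}^n(-1)^{n-j}\left\{{n\atop j}\right\}(j-1)^{j-1},$$
which equals $1,1,10,71,711,\dots$ for $n=2,3,\dots$

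For free $\mathfrak g$, part 1 recovers the freeness theorem of [Fo, Ch, BL]. For finite-dimensional $\mathfrak g$ it gives a rigidity property that $U(\mathfrak g)$ does not have.

**Theorem D.** For any Lie algebra $\mathfrak g$, every finite-dimensional Lie subalgebra of $P(\mathfrak g)$ of dimension at least $2$ lies in $\mathfrak g$. If $2\le\dim\mathfrak h<\infty$, every isomorphism of pre-Lie algebras $P(\mathfrak h)\to P(\mathfrak g)$ is induced by a unique isomorphism $\mathfrak h\to\mathfrak g$. In particular, $\operatorname{Aut}P(\mathfrak h)=\operatorname{Aut}\mathfrak h$.

All the proofs start from one construction. We regard $L=P(\mathfrak g)$ as a Lie algebra and form $U(L)$, which is isomorphic to $S(L)$ by a theorem of Oudom and Guin. We show that the right ideal $\mathfrak gU(L)\subset S^+(L)$ is the graph of a linear map $L\to S^{\ge2}(L)$. The components of this map are the $\delta_n$. Relation (C) says that the graph is a right ideal, and (R) says that it is a coideal.

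## 2. Preliminaries

All modules are right modules.

### 2.1. The classical PBW theorem

Let $\mathfrak g\subset L$ be Lie algebras. Put $A=U(\mathfrak g)$, $B=U(L)$ and $Q=B/\mathfrak gB$. Choose a linear complement $E$ of $\mathfrak g$ in $L$. Symmetrisation $S(E)\to B$ is a coalgebra map. By the PBW theorem, multiplication gives bijections $A\otimes S(E)\to B$ and $S(E)\otimes A\to B$. We use three consequences.

* **(P1)** $B$ is free as a left $A$-module, $B/A$ is free as a right $A$-module, and $\mathfrak gB\cong A^+\otimes_AB$.
* **(P2)** $\mathfrak gB$ is a coideal, and $S(E)\to Q$ is an isomorphism of coalgebras. Hence $L\cap\mathfrak gB=\mathfrak g$, and every primitive element of $Q$ is the class of an element of $L$.
* **(P3)** For the standard filtration, $\operatorname{gr}Q=S(L/\mathfrak g)$ as an $S(L)$-module. Since this ring is a domain, each $x\in L\setminus\mathfrak g$ acts injectively on $Q$.

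### 2.2. The Oudom–Guin isomorphism

We recall a construction from [OG]. Let $L$ be a pre-Lie algebra. The pre-Lie identity says that $\triangleleft$ makes $L$ a module over its commutator Lie algebra. We call this module $L_\triangleleft$. For $f\in S(L)$ and $y\in L$ put
$$f*y=fy+f\triangleleft y .$$
Then
$$(f*y)*z=fyz+(f\triangleleft y)z+(f\triangleleft z)y+f\,(y\triangleleft z)+(f\triangleleft y)\triangleleft z,$$
so $(f*y)*z-(f*z)*y=f*[y,z]$. Thus $S(L)$ is a $U(L)$-module.

Let $\Delta$ be the coproduct of $S(L)$ for which $L$ is primitive. Both $f\mapsto fy$ and $f\mapsto f\triangleleft y$ are coderivations. Hence
$$U(L)\to S(L),\qquad u\mapsto 1*u,$$
is a morphism of modules and of coalgebras. It is the identity on $L$, and it is bijective by the PBW theorem. **We identify $U(L)$ with $S(L)$ in this way.**

Each $S^{\ge n}(L)$ is a submodule, and $S^{\ge n}(L)/S^{\ge n+1}(L)=S^n(L_\triangleleft)$. In particular, the projection $\pi:S^+(L)\to L_\triangleleft$ is a module map.

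### 2.3. $\mathcal X$-coalgebras

Let $C$ be a vector space. Write $\bar\Delta$ for the reduced coproduct of $S^+(C)$, and $\Delta_{p,r}:S^{p+r}(C)\to S^p(C)\otimes S^r(C)$ for its components. We have $N_{p+r}=(N_p\otimes N_r)\Delta_{p,r}$. So (R) says that, for all $p,r\ge2$,
$$\Delta_{p,r}\delta_{p+r}-(\delta_p\otimes1)\Delta_{1,r}\delta_{r+1}-(1\otimes\delta_r)\Delta_{p,1}\delta_{p+1}+(\delta_p\otimes\delta_r)\Delta_{1,1}\delta_2=0. \tag{2.1}$$

Let $\delta=\sum_{n\ge1}\delta_n:C\to S^+(C)$ be any linear section of the projection $\pi:S^+(C)\to C$. Then
$$S^+(C)=\delta(C)\oplus S^{\ge2}(C),$$
and $q=\mathrm{id}-\delta\pi$ is the projection onto the second summand. Its component in $S^p(C)$ is $q_p=\mathrm{pr}_p-\delta_p\pi$.

**Lemma 2.1.** The following are equivalent: the maps $\delta_n$ make $C$ an $\mathcal X$-coalgebra; $(q\otimes q)\bar\Delta\delta=0$; the subspace $\delta(C)$ is a coideal of $S(C)$.

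*Proof.* The left side of (2.1) is $(q_p\otimes q_r)\bar\Delta\delta$. The kernel of $q\otimes q$ is $\delta(C)\otimes S^+(C)+S^+(C)\otimes\delta(C)$. ∎

In a conilpotent coalgebra the sum $\delta=\sum\delta_n$ is finite on each element, so this description applies. An element $x$ is primitive if and only if $\delta(x)=x$. The relations (C) become the single identity
$$\delta(x\triangleleft y)=\delta(x)*y. \tag{2.2}$$

**Lemma 2.2.** Let $C$ be a conilpotent $\mathcal X$-coalgebra.

(a) If $D\subsetneq C$ is a subspace, there is $c\notin D$ with $\delta(c)-c\in S^{\ge2}(D)$.

(b) A coalgebra morphism $f:C\to C'$ that is injective on $\operatorname{Prim}C$ is injective.

*Proof.* Let $F_r$ be the common kernel of all cooperations of arity greater than $r$. Then $F_0=0$ and $\bigcup F_r=C$. If $n\ge2$ and $\theta$ has arity at least $r$, then $m_n\circ_i\theta$ has arity greater than $r$ for each $i$. Hence $\delta_n(F_r)\subset S^n(F_{r-1})$.

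For (a), take the least $r$ with $F_r\not\subset D$ and choose $c\in F_r\setminus D$.

For (b), suppose inductively that $f$ is injective on $F_{r-1}$, and let $x\in F_r\cap\ker f$. For $n\ge2$ we have $S^n(f)\delta_n(x)=0$, so $\delta_n(x)=0$. Thus $x$ is primitive, and $x=0$. ∎

Recall that $\mathcal X^c(V)=\bigoplus_{n\geq 1}\operatorname{Hom}_{\Sigma_n}(\mathcal X(n),V^{\otimes n})$ has primitive part $V$. For conilpotent $C$, a linear map $e:C\to V$ lifts uniquely to a coalgebra morphism $C\to\mathcal X^c(V)$. The $n$-th component of the lift is
$$c\longmapsto\big(\theta\mapsto e^{\otimes n}\theta^\vee(c)\big). \tag{2.3}$$

## 3. Proof of Theorem A

Fix a Lie algebra $\mathfrak g$ and put $L=P(\mathfrak g)$. Associative algebras are pre-Lie, so there is a natural morphism $\rho:L\to U^+(\mathfrak g)$ extending the inclusion of $\mathfrak g$. In particular $\mathfrak g\to L$ is injective, and we regard $\mathfrak g$ as a Lie subalgebra of $L$.

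Every submodule of $L_\triangleleft$ is a pre-Lie subalgebra. Therefore
$$\mathfrak g\text{ generates the module }L_\triangleleft. \tag{3.1}$$

### 3.1. The bialgebra structure

For free $\mathfrak g$, the next proposition amounts to the known isomorphism $\mathrm{PreLie}(V)\cong V\otimes U(\mathrm{PreLie}(V))$. The auxiliary product $\diamond$ adapts the proof of that fact in [CL].

**Proposition 3.1.** There is a module map $\delta:L_\triangleleft\to S^+(L)$ with $\delta(x)=x$ for all $x\in\mathfrak g$. It satisfies $\pi\delta=\mathrm{id}$ and $\delta(L)=\mathfrak gU(L)$. Hence, as $U(L)$-modules,
$$U^+(L)=\mathfrak gU(L)\oplus S^{\ge2}(L),\qquad\mathfrak gU(L)\cong L_\triangleleft. \tag{3.2}$$

*Proof.* Define a product on $S^+(L)$ by $f\diamond g=f*\pi(g)$. Since $\pi$ is a module map, $\pi(f\diamond g)=\pi(f)\triangleleft\pi(g)$. With $y=\pi(g)$ and $z=\pi(h)$, we get
$$(f\diamond g)\diamond h-f\diamond(g\diamond h)=(f*y)*z-f*(y\triangleleft z).$$
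This is symmetric in $y$ and $z$, because $*$ is a Lie action. So $\diamond$ is a pre-Lie product.

For $x,y\in\mathfrak g$ we have $x\diamond y-y\diamond x=[x,y]$. The inclusion $\mathfrak g\subset S^+(L)$ therefore extends to a pre-Lie morphism $\delta:L\to(S^+(L),\diamond)$. The pre-Lie endomorphism $\pi\delta$ of $L$ fixes $\mathfrak g$, so it is the identity. Hence
$$\delta(x\triangleleft y)=\delta(x)*\pi\delta(y)=\delta(x)*y.$$
Thus $\delta$ is a module map. By (3.1), its image is $\mathfrak gU(L)$. ∎

**Proof of Theorem A(1).** By (P2), $\delta(L)$ is a coideal. So $L$ is a bialgebra, by Lemma 2.1 and (2.2). Uniqueness follows from (C) and (3.1).

An element $x\in L$ satisfies $\delta(x)=x$ if and only if it lies in $\delta(L)$. Hence $\operatorname{Prim}L=L\cap\mathfrak gU(L)=\mathfrak g$.

Let $L_{\le r}$ be the span of the products of at most $r$ elements of $\mathfrak g$. Induction on $r$ using (C) gives
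$$\delta_n(L_{\le r})\subset\sum_{r_1+\dots+r_n\le r,\ r_i\geq 1}L_{\le r_1}\cdots L_{\le r_n}. \tag{3.3}$$
The same bound then holds for composite cooperations. So all cooperations of arity greater than $r$ kill $L_{\le r}$, and $L$ is conilpotent. ∎

**Lemma 3.2.** Let $H$ be a bialgebra. A pre-Lie morphism $f:L\to H$ with $f(\mathfrak g)\subset\operatorname{Prim}H$ is a coalgebra morphism.

*Proof.* Consider the set of $x$ with $\delta_nf(x)=S^n(f)\delta_n(x)$ for all $n$. It contains $\mathfrak g$, and by (C) it is a submodule of $L_\triangleleft$. Apply (3.1). ∎

This gives a short proof of the Segal–Bolgar theorem, which we need in §5.

**Corollary 3.3.** Let $V$ be the vector space $\mathfrak g$ with the zero bracket. The canonical surjection $P(V)\to\operatorname{gr}P(\mathfrak g)$ is an isomorphism.

*Proof.* By (3.3), $\operatorname{gr}P(\mathfrak g)$ inherits a bialgebra structure in which $\operatorname{gr}_1=V$ is primitive. The surjection is a coalgebra morphism by Lemma 3.2. It is injective on $\operatorname{Prim}P(V)=V$, so Lemma 2.2(b) applies. ∎

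### 3.2. Cofreeness and the Milnor–Moore theorem

Both statements follow from one maximality property.

**Proposition 3.4.** Let $C$ be a conilpotent $\mathcal X$-coalgebra. Let $f:L\to C$ be a coalgebra morphism that maps $\mathfrak g$ bijectively onto $\operatorname{Prim}C$. Then $f$ is an isomorphism.

*Proof.* By Lemma 2.2(b), $f$ is injective, so we regard $L$ as a subcoalgebra of $C$. Suppose $L\ne C$. By Lemma 2.2(a) there is $c\notin L$ with
$$u:=\delta(c)-c\in S^{\ge2}(L).$$
Since $\bar\Delta c=0$, Lemma 2.1 for $C$ gives $(q\otimes q)\bar\Delta u=0$.

The projection $q$ of $C$ restricts on $S^+(L)$ to the projection $q$ of $L$, whose kernel is $\delta(L)$. So the class of $u$ is primitive in the coassociative coalgebra
$$S(L)/\delta(L)=U(L)/\mathfrak gU(L).$$
By (P2), $u=\delta(l)+l'$ for some $l,l'\in L$. Applying $\pi$ gives $l'=-l$. Then
$$\delta(c-l)=c+u-\delta(l)=c-l.$$
So $c-l\in\operatorname{Prim}C\subset L$, which contradicts $c\notin L$. ∎

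**Proof of Theorem A(2).** Let $e$ be the composite
$$P(\mathfrak g)\xrightarrow{\ \rho\ }U^+(\mathfrak g)\xrightarrow{\ \mathrm{sym}^{-1}\ }S^+(\mathfrak g)\longrightarrow\mathfrak g.$$
It is $\rho$ followed by the classical Eulerian projection. It is natural in $\mathfrak g$ and restricts to the identity on $\mathfrak g$. Formula (2.3) lifts $e$ to a natural coalgebra morphism $\Phi:P(\mathfrak g)\to\mathcal X^c(\mathfrak g)$ that is the identity on primitives. By Proposition 3.4, $\Phi$ is an isomorphism. ∎

**Proof of Theorem A(3).** If $x,y\in H$ are primitive, then (2.2) gives $\delta[x,y]=x*y-y*x=[x,y]$. So $\operatorname{Prim}H$ is a Lie subalgebra. The pre-Lie morphism $P(\operatorname{Prim}H)\to H$ is a coalgebra morphism by Lemma 3.2. It is an isomorphism by Proposition 3.4. ∎

### 3.3. Loday's axioms

We have shown that three conditions on a bialgebra $H$ are equivalent: $H$ is conilpotent; $H\cong P(\operatorname{Prim}H)$ as a bialgebra; $H\cong\mathcal X^c(\operatorname{Prim}H)$ as a coalgebra. This is the structure theorem required of a good triple. We also verify the three hypotheses of Loday's framework [Lo].

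**(H0)** *The compatibility relations are distributive.* This means that an operation followed by a cooperation can be rewritten as a finite sum of terms in which cooperations are applied first and operations last.

Relation (C) does this for $m_n^\vee(x\triangleleft y)$, and each resulting term contains at most one product. For $\theta=m_n\circ(\theta_1,\dots,\theta_n)$, apply (C) and then induction on the arity of $\theta$ to rewrite $\theta^\vee(x\triangleleft y)$. For a general monomial $\mu'\triangleleft\mu''$, apply this case and then induction on the arity of the monomial. All sums are finite.

**(H1)** *Free pre-Lie algebras are naturally bialgebras.* This is Theorem A(1), since $\mathrm{PreLie}(V)=P(\mathrm{Lie}(V))$. The same theorem shows that the operad of primitive operations is $\mathrm{Lie}$.

**(H2epi)** *The coalgebra map $\varphi:\mathrm{PreLie}(V)\to\mathcal X^c(V)$ lifting the projection onto $V$ has a natural coalgebra section.* Let $i:V\to\mathrm{Lie}(V)$ and $p:\mathrm{Lie}(V)\to V$ be the inclusion and the projection. For $\mathfrak g=\mathrm{Lie}(V)$ the map $e$ preserves degrees, so $pe$ is the projection onto $V$. Hence $\varphi=\mathcal X^c(p)\,\Phi$, and $\Phi^{-1}\mathcal X^c(i)$ is the required section.

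This completes the proof of Theorem A.

## 4. Proof of Theorem B

**Part 1.** For $n\ge4$, any relation (R) of arity $n$ expresses $m_n$ through operations of smaller arity. So $m_2$ and $m_3$ generate $\mathcal X$.

Fix $n\ge7$. Let $F$ be the algebra freely generated by $x_1,\dots,x_n$ under symmetric operations $m_j$, $j\ge2$, with no relations. Assemble the operations into a map $m:S^{\geq2}(F)\to F$. For $a,b\in S^{\ge2}(F)$ put
$$\tilde a=a-m(a)\in S^+(F),\qquad R(a,b)=m(\tilde a\,\tilde b).$$
On monomials, $R(a,b)$ is the left side of (R). The definitions give
$$m(\tilde a\,\tilde b\,\tilde c)=R(\tilde a\tilde b,\,c)+m\big(R(a,b)\,\tilde c\big). \tag{4.1}$$

Write $\equiv$ for congruence modulo the consequences of the relations of arity less than $n$. Let $a,b,c$ be monomials of degree at least $2$ with $abc=x_1\cdots x_n$. The element $\tilde a\tilde b$ equals $ab$ plus a combination of monomials of $S^{\geq2}(F)$ with fewer factors. So the right side of (4.1) is congruent to $R(ab,c)$. The left side is symmetric in $a,b,c$, and therefore
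$$R(ab,c)\equiv R(a,bc). \tag{4.2}$$

For $I\subset\{1,\dots,n\}$ with $2\le|I|\le n-2$, let $[I]$ be the class of the relation for the partition $I\cup I^c$. Clearly $[I]=[I^c]$. By (4.2), $[I]=[J]$ whenever $I$ and $J$ are disjoint and $|I|+|J|\le n-2$.

Since $n\geq7$, one of $I$ and $I^c$ has at least four elements. So every class equals $[J]$ for some two-element set $J$. Any two such sets are both disjoint from a third. Hence all the classes coincide.

Modulo lower relations, the relations of arity $n$ are therefore equivalent to their average over $\Sigma_n$. The average only defines $m_n$ as a symmetric expression in $m_2,\dots,m_{n-1}$. We may thus delete all generators and all relations of arity at least $7$. What remains are the relations with $(|\mathbf a|,|\mathbf b|)=(2,2),(2,3),(2,4),(3,3)$. ∎

**Part 2.** Call the coalgebra $H$, and put $D=\delta(x)*y$. Relation (C) in degree $n$ says that $q_n(D)=0$. Let $n\ge4$, and assume (C) in smaller degrees for all $x,y$. Since $-*y$ is a coderivation,
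$$\bar\Delta D=(\bar\Delta\delta x)*(y\otimes1+1\otimes y)+\delta x\otimes y+y\otimes\delta x .$$
The subspace $\delta(H)$ is a coideal, and both $q_2$ and $q_{n-2}$ kill $\delta(H)$ and $\delta(H)*y$. So $(q_2\otimes q_{n-2})\bar\Delta$ kills $D$. By Lemma 2.1 it also kills $\delta\pi D$, and hence it kills $qD$.

By assumption $qD\in S^{\ge n}(H)$. On this space $(q_2\otimes q_{n-2})\bar\Delta$ equals $\Delta_{2,n-2}\,\mathrm{pr}_n$. Since $\Delta_{2,n-2}$ is injective, $q_n(D)=0$. ∎

**Part 3.** By [CL], $\mathrm{PreLie}(V)$ is the space of rooted trees with vertices decorated by $V$. The product $T\triangleleft T'$ is the sum of the graftings of $T'$ at the vertices of $T$. We claim that
$$\delta(T)=\sum_{J}\ \prod\,(\text{components of }T\setminus J), \tag{4.3}$$
where $J$ runs over all sets of edges adjacent to the root of $T$.

The right side fixes one-vertex trees, so it suffices to check that it satisfies (2.2). Apply it to $T\triangleleft T'$. The new edge can be deleted only when $T'$ is grafted at the root, and these terms sum to $\delta(T)\,T'$. The other terms sum to $\delta(T)\triangleleft T'$. This proves (4.3).

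Now declare labelled trees orthonormal, and transpose the cooperations on multilinear components. By (4.3), the transpose of $m_n^\vee$ sends $(T_1,\dots,T_n)$ to a sum of $n$ trees. The $i$-th of them is obtained by grafting all $T_j$ with $j\ne i$ at the root of $T_i$.

In the operad $\mathrm{NAP}$ of [Li], trees are substituted into vertices and the edges are reattached at their roots. So this sum is the NAP composite $c_n(T_1,\dots,T_n)$, where $c_n$ is the sum of the corollas. Hence $m_n\mapsto c_n$ defines a morphism of operads $\iota:\mathcal X\to\mathrm{NAP}$.

By construction, the coefficient of a tree $T$ in $\iota(\theta)$ is the coefficient of $x_1\otimes\dots\otimes x_n$ in $\theta^\vee(T)$. By (2.3), $\iota$ is therefore the transpose of $\varphi$. Since $\varphi$ is surjective, $\iota$ is injective. ∎

**Part 4.** Let $V$ be an abelian Lie algebra and $L=P(V)\cong\mathcal X^c(V)$. Grade $L$ by placing $V$ in degree $1$. In §2.1 take for $E$ the part of $L$ of degree at least $2$. By (P1), (P2) and (3.2) there are natural isomorphisms
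$$L\cong V\,U(L)\cong S^+(V)\otimes S(E),\qquad S(E)\cong Q\cong\Bbbk\oplus S^{\ge2}(L).$$
So $L\cong S^+(V)\otimes(\Bbbk\oplus S^{\ge2}(L))$. This recursion determines the Schur functor degree by degree. It is the recursion satisfied by $\mathrm{RT}_{\ne1}\circ\mathrm{Com}$, where a tree consists of a root and either no subtrees or at least two. Representations of symmetric groups are self-dual, so the claim follows. ∎

Together with Theorem A(2), part 4 recovers the main theorem of [DF].

**Corollary 4.1.** For every Lie algebra $\mathfrak g$, we have $\mathfrak g=\ker\delta_2\cap\ker\delta_3$ in $P(\mathfrak g)$. In $\mathrm{PreLie}(V)$, the Lie elements are exactly the elements killed by the two maps from trees to unordered forests that delete one edge, respectively two edges, at the root in all possible ways.

*Proof.* Combine Theorem A(1), Theorem B(1) and (4.3). ∎

**Remark.** Every solution of Problem 1 needs a ternary generator. A good triple $(\mathcal C,\mathrm{PreLie},\mathrm{Lie})$ gives $\mathrm{PreLie}\cong\mathcal C^c\circ\mathrm{Lie}$, so $\dim\mathcal C(2)=1$ and $\dim\mathcal C(3)=4$. A one-dimensional space of binary operations generates at most three dimensions in arity $3$.

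## 5. Proofs of Theorems C and D

Let $L=P(\mathfrak g)$, $A=U(\mathfrak g)$ and $B=U(L)$. Put $M=\mathfrak gB$ and $J=S^{\ge2}(L)$. By (3.2), $B^+=M\oplus J$ and $M\cong L_\triangleleft$.

Tensor products and symmetric powers of modules carry the diagonal action. The functor $\operatorname{Ind}=-\otimes_AB$ is exact by (P1), and it preserves projectives. We use the standard tensor identity: for an $A$-module $N$ and a $B$-module $N'$, the natural map
$$\operatorname{Ind}(N\otimes N')\to(\operatorname{Ind}N)\otimes N' \tag{5.1}$$
is an isomorphism. Applied to induction from the zero subalgebra, it shows that over an enveloping algebra the tensor product of a projective module with any module is projective.

### 5.1. Projectivity of symmetric powers

**Lemma 5.1.** For $n\ge2$, the $A$-module $S^n(A^+)$ is projective.

*Proof.* For $j\ge1$, the module $S^j(A)$ is a direct summand of $A^{\otimes j}$, so it is projective. The counit $A\to\Bbbk$ extends to a $\mathfrak g$-equivariant derivation $\partial$ of $S(A)$. Write $S(A)=S(A^+)[t]$, where the variable $t$ is the unit of $A$. Then $\partial=d/dt$, so the sequence
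$$0\to S^n(A^+)\to S^n(A)\xrightarrow{\ \partial\ }S^{n-1}(A)\to0$$
is exact. For $n\ge2$ its last term is projective, so it splits. ∎

**Proposition 5.2.** For $n\ge2$, the $B$-module $S^n(L_\triangleleft)\cong S^n(M)$ is projective.

*Proof.* We have $A^+\subset M$. So, as $A$-modules,
$$B/A\cong B^+/A^+=(M/A^+)\oplus J.$$
The left side is free by (P1). Hence $M/A^+$ is projective, and $M$ is the direct sum of $A^+$ and a projective $A$-module. It follows that
$$M^{\otimes(n-1)}=(A^+)^{\otimes(n-1)}\oplus N$$
with $N$ projective over $A$. Since $M=\operatorname{Ind}A^+$, the identity (5.1) gives
$$M^{\otimes n}\cong\operatorname{Ind}\big(A^+\otimes M^{\otimes(n-1)}\big)=\operatorname{Ind}\big((A^+)^{\otimes n}\big)\oplus\operatorname{Ind}(A^+\otimes N).$$

So the map $\operatorname{Ind}((A^+)^{\otimes n})\to M^{\otimes n}$ induced by the inclusion is injective, with projective cokernel. This map is $\Sigma_n$-equivariant. Taking invariants is exact and yields direct summands. Thus $\operatorname{Ind}S^n(A^+)\to S^n(M)$ is injective with projective cokernel. Its source is projective by Lemma 5.1, so its target is projective. ∎

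### 5.2. The free product

**Proposition 5.3.** Let $\mathfrak g$ be graded by positive weights, and let $W$ be a graded complement of $\mathfrak g+[L,L]$ in $L$. Then $\mathfrak g\sqcup\mathrm{Lie}(W)\to L$ is an isomorphism.

*Proof.* For $n\geq2$, the module $J/S^{\ge n}(L)$ has a finite filtration with quotients $S^j(L_\triangleleft)$, $2\le j<n$. By Proposition 5.2 it is projective. So for $i\ge1$,
$$\operatorname{Tor}_i^B(J,\Bbbk)\cong\operatorname{Tor}_i^B(S^{\ge n}(L),\Bbbk).$$
The right side lives in weights at least $n$. As $n$ is arbitrary, $\operatorname{Tor}_i^B(J,\Bbbk)=0$ for $i\geq1$.

For Lie algebra homology with trivial coefficients, we have $H_{i+1}(L)=\operatorname{Tor}^B_i(B^+,\Bbbk)$ for all $i\ge0$, and similarly for $\mathfrak g$. The decomposition $B^+=\operatorname{Ind}A^+\oplus J$ gives
$$H_{i+1}(L)=H_{i+1}(\mathfrak g)\oplus\operatorname{Tor}_i^B(J,\Bbbk),$$
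where the first summand is embedded by the map induced by $\mathfrak g\subset L$. So $H_1(\mathfrak g)\to H_1(L)$ is injective and $H_2(\mathfrak g)\to H_2(L)$ is bijective.

We finish with Stallings' argument [St]. Put $G=\mathfrak g\sqcup\mathrm{Lie}(W)$. The map $H_1(G)=H_1(\mathfrak g)\oplus W\to H_1(L)$ is bijective. Since the weights are positive, $G\to L$ is surjective. Let $K$ be its kernel, and consider the exact sequence
$$H_2(G)\to H_2(L)\to K/[K,G]\to H_1(G)\to H_1(L).$$
The first map is surjective, because $\mathfrak g\to L$ factors through $G$. The last map is injective. So $K=[K,G]$, and positivity of the weights forces $K=0$. ∎

**Proof of Theorem C(1).** First let $\mathfrak g=V$ be abelian, placed in weight $1$. Then $P(V)$ is the quotient of $\mathrm{PreLie}(V)$ by the ideal generated by $[V,V]$. By the definition of $\mathcal W$, the map
$$\mathcal W(V)\to P(V)/(V+[P(V),P(V)])$$
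is bijective. So Proposition 5.3 applies.

Now let $\mathfrak g$ be arbitrary, and let $V$ be its underlying space with the zero bracket. Write $G(\mathfrak g)=\mathfrak g\sqcup\mathrm{Lie}(\mathcal W(\mathfrak g))$. Give $\mathfrak g$ degree $1$ and the arity $n$ part of $\mathcal W(\mathfrak g)$ degree $n$. Filter $G(\mathfrak g)$ by the spans of the brackets of total degree at most $r$. Then $\Theta$ is a filtered map.

The image of $\mathfrak g$ in $\operatorname{gr}G(\mathfrak g)$ is abelian, so there is a surjection $G(V)\to\operatorname{gr}G(\mathfrak g)$. Its composite with $\operatorname{gr}\Theta$ equals
$$G(V)\xrightarrow{\ \Theta\ }P(V)\longrightarrow\operatorname{gr}P(\mathfrak g),$$
as one checks on generators. This composite is an isomorphism by the abelian case and Corollary 3.3. Hence $\operatorname{gr}\Theta$ is an isomorphism. The filtrations are exhaustive and bounded below, so $\Theta$ is an isomorphism. ∎

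**Proof of Theorem C(2).** A $\mathrm{Lie}$-bimodule is a Lie algebra in right $\mathrm{Lie}$-modules, and the coproduct of bimodules is the free product. Consider the bimodule map
$$\mathrm{Lie}\sqcup(\mathrm{Lie}\circ\mathcal W\circ\mathrm{Lie})\to\mathrm{PreLie}.$$
Its value on a vector space $V$ is $\Theta$ for $\mathfrak g=\mathrm{Lie}(V)$. So it is an isomorphism.

Let $\mathcal K=\mathrm{Lie}\circ\mathrm{Lie}^{\text{¡}}\circ\mathrm{Lie}$ be the two-sided Koszul complex. Its value on $V$ is the cobar construction of the Chevalley–Eilenberg coalgebra of $\mathrm{Lie}(V)$. The augmentation $\mathcal K\to\mathrm{Lie}$ is a quasi-isomorphism [LV, §11.3].

For a dg Lie algebra $\mathfrak a$ and a vector space $W$, comparison of universal properties gives
$$\mathfrak a\sqcup\mathrm{Lie}(W)\cong\mathfrak a\ltimes\mathrm{Lie}\big(W\otimes U(\mathfrak a)\big).$$
In characteristic zero the right side preserves quasi-isomorphisms in $\mathfrak a$. Therefore
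$$\mathrm{Lie}\circ(\mathrm{Lie}^{\text{¡}}\oplus\mathcal W)\circ\mathrm{Lie}=\mathcal K\sqcup(\mathrm{Lie}\circ\mathcal W\circ\mathrm{Lie})\longrightarrow\mathrm{PreLie}$$
is a quasi-isomorphism. Every term in the differential of a generator involves a bracket acting on the left or on the right. So the resolution is minimal. ∎

**Proof of Theorem C(3).** Let $V$ be finite-dimensional and abelian, and let $L=P(V)\cong\mathcal X^c(V)$. By the proof of Proposition 5.3, $H_1(L)=V\oplus\mathcal W(V)$ and $H_i(L)=\Lambda^iV$ for $i\ne1$. Taking the Euler characteristic of the Chevalley–Eilenberg complex in each weight gives the first formula.

Let $x(t)$ be the exponential generating series of $\mathcal X$. The series of $\mathcal W$ is then $e^{-t}-e^{-x(t)}$. Let $T(u)=ue^{T(u)}$ be the series of rooted trees. Since $\mathrm{PreLie}\cong\mathcal X^c\circ\mathrm{Lie}$, we have $x(t)=T(1-e^{-t})$. Lagrange inversion gives
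$$e^{-T(u)}=1-u-\sum_{j\ge2}(j-1)^{j-1}\frac{u^j}{j!}.$$
So the series of $\mathcal W$ is $\sum_{j\ge2}(j-1)^{j-1}(1-e^{-t})^j/j!$. Expanding it gives the dimension formula. ∎

### 5.3. Rigidity

**Proof of Theorem D.** Put $W=\mathcal W(\mathfrak g)$. By Theorem C(1), $B$ is the free product of $A$ and the tensor algebra on $W$. So $B=\bigoplus_{r\ge0}A\otimes(W\otimes A)^{\otimes r}$, and hence
$$B^+=\mathfrak gB\oplus(W\otimes B).$$
Thus $Q^+=B^+/\mathfrak gB$ is a free $B$-module.

Let $\mathfrak h\subset L$ be a Lie subalgebra of finite dimension $d\ge2$. By the PBW theorem, $Q^+$ is free over $U(\mathfrak h)$. Poincaré duality for Lie algebras [Ha] gives
$$H^1(\mathfrak h,Q^+)\cong H_{d-1}(\mathfrak h,Q^+\otimes\chi)$$
for a one-dimensional module $\chi$. The right side vanishes, because $Q^+\otimes\chi$ is projective and $d-1\ge1$.

So the sequence $0\to Q^+\to Q\to\Bbbk\to0$ splits over $\mathfrak h$. Hence some nonzero element of $Q$ is killed by all of $\mathfrak h$. By (P3), $\mathfrak h\subset\mathfrak g$.

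Finally, let $\mathfrak h$ be any Lie algebra with $2\le\dim\mathfrak h<\infty$, and let $f:P(\mathfrak h)\to P(\mathfrak g)$ be an isomorphism of pre-Lie algebras. We have just shown that $f(\mathfrak h)\subset\mathfrak g$. By Lemma 3.2, $f$ is an isomorphism of bialgebras. So it restricts to an isomorphism $\mathfrak h\to\mathfrak g$ of primitive parts, and this restriction determines $f$. ∎

If $\dim\mathfrak h\le1$ and $P(\mathfrak h)\cong P(\mathfrak g)$, then passing to the largest associative quotients gives $U(\mathfrak h)\cong U(\mathfrak g)$, and so $\mathfrak h\cong\mathfrak g$. Thus every finite-dimensional Lie algebra is determined by its enveloping pre-Lie algebra.
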